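\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Hopf}{\mathrm{Hopf}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\A}{\mathsf A}
\newcommand{\dz}{\mathsf d}
\newcommand{\Lie}{\mathcal L}

\title{Limits of harmonic map rays in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wolf proved that the harmonic map rays through a hyperbolic surface converge to a Thurston geodesic when their domains degenerate along a dual ray. We give a necessary and sufficient condition for convergence under an arbitrary degeneration. The initial velocity identifies the space of domains with the open unit ball of the Thurston norm. The rays converge exactly when their velocities do, and the limit depends only on the limiting vector. Thus each unit vector is tangent to a unique harmonic stretch line, and these lines define a continuous flow on the unit tangent bundle and an exponential homeomorphism from each tangent space onto Teichm\"uller space.

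We then disprove the expectation of Pan and Wolf that convergence holds whenever the domain follows a Teichm\"uller ray. In every genus and for every target, it fails in a dense set of uniquely ergodic directions whose laminations are one leaf short of maximal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $S$ be a closed oriented surface of genus at least two, with Teichm\"uller space $\T$. A Riemann surface $X\in\T$ and a hyperbolic surface $Y\in\T$ determine a harmonic map $X\to Y$. Scaling its Hopf differential by positive numbers moves the target along a \emph{harmonic map ray}. Pan and Wolf \cite{PW} discovered that, as $X$ degenerates, these rays accumulate on geodesics of Thurston's asymmetric metric. They call the limits \emph{harmonic stretch lines}.

They proved that the rays converge when $X$ follows a \emph{dual ray}, that is, when the horizontal foliation of the Hopf differential is projectively fixed \cite[Theorem 1.1]{PW}. For a general degeneration they obtained convergent subsequences \cite[Theorem 1.3]{PW}. They expected convergence along every Teichm\"uller ray, and proved it when the lamination directing that ray is maximal \cite[Remark 1.2]{PW}. They also showed that each unit vector is tangent to at least one harmonic stretch line \cite[\S13.4]{PW}. Their exponential map and geodesic flows, however, are defined on projective measured laminations and not on tangent vectors.

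In this paper we first determine all the degenerations along which the rays converge. Second, we show that a harmonic stretch line is determined by one tangent vector. Third, we answer the question about Teichm\"uller rays in the negative.

\subsection{The convergence theorem}
Define $\gamma_{X,Y}:\R\to\T$ by
\[
\Hopf(X,\gamma_{X,Y}(\tau))=e^{2\tau}\,\Hopf(X,Y).
\]
This is $\mathbf{HR}_{X,Y}(e^{2\tau})$ in the notation of \cite{PW}; it is constant if $X=Y$. Its \emph{velocity} is
\[
V(X,Y)=\dot\gamma_{X,Y}(0)\in T_Y\T .
\]
We write $\|\cdot\|$ for the Thurston norm.

\begin{theorem}\label{thm:ball}
For every $Y\in\T$, the map $X\mapsto V(X,Y)$ is a diffeomorphism from $\T$ onto $\{v\in T_Y\T:\|v\|<1\}$.
\end{theorem}

Our main result is that the closure of this ball records exactly the convergence of rays. The base point is allowed to move.

\begin{theorem}\label{thm:main}
Let $X_n\in\T$ be any sequence and let $Y_n\to Y$ in $\T$. The following are equivalent.
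\begin{enumerate}[(i)]
\item The vectors $V(X_n,Y_n)$ converge in $T\T$.
\item The paths $\gamma_{X_n,Y_n}$ converge in $C^1$ on compact subsets of $\R$.
\item The paths $\gamma_{X_n,Y_n}$ converge pointwise on $[0,\epsilon]$ for some $\epsilon>0$.
\end{enumerate}
The limiting path depends only on $v=\lim V(X_n,Y_n)$. We denote it by $\gamma_v$.
\end{theorem}

\subsection{The geodesic flow and the exponential map}

\begin{theorem}\label{thm:flow}
Each unit vector $v\in T\T$ is tangent to exactly one harmonic stretch line, namely $\gamma_v$. The map $(\tau,v)\mapsto\dot\gamma_v(\tau)$ is a continuous flow on $\{\|v\|\le1\}\subset T\T$ which commutes with the mapping class group. Its orbits in the interior project to the harmonic map rays, and its orbits in the unit tangent bundle $T^1\T$ project to the harmonic stretch lines.
\end{theorem}

Together with the results of \cite{PW} on lines with prescribed endpoints, this gives the following.

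\begin{corollary}\label{cor:exp}
For $\|v\|=1$ and $\tau\ge0$ put $\exp_Y(\tau v)=\gamma_v(\tau)$. Then $\exp_Y:T_Y\T\to\T$ is a homeomorphism, and $\dth(Y,\exp_Yv)=\|v\|$ for all $v\in T_Y\T$. Moreover, $v\mapsto(\gamma_v(0),\gamma_v(+\infty))$ is a homeomorphism $T^1\T\to\T\times\PML$.
\end{corollary}

\subsection{Degeneration along Teichm\"uller rays}
Fix $X_0\in\T$. For a nonzero measured lamination $\lambda$, let $q_\lambda$ be the holomorphic quadratic differential on $X_0$ with horizontal foliation $\lambda$ \cite{HM}. For $t\geq1$, let $X_{\lambda,t}$ be obtained by multiplying the vertical natural coordinate of $q_\lambda$ by $t$. This is the Teichm\"uller ray from $X_0$ along which the extremal length of $\lambda$ tends to zero.

Let $\mathcal Q$ be the stratum of marked holomorphic quadratic differentials on $S$ with one double zero and all other zeros simple.

\begin{theorem}\label{thm:teich}
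Let $X_0,Y\in\T$ be arbitrary, possibly equal. There is a residual set of $q\in\mathcal Q$ such that, for $\lambda=\Hor(q)$, the rays $\gamma_{X_{\lambda,t},Y}$ do not converge as $t\to\infty$, and they accumulate on uncountably many harmonic stretch lines.

In particular, convergence fails for an uncountable dense set of $[\lambda]\in\PML$ which are minimal and uniquely ergodic, and whose complementary regions are ideal triangles and one ideal quadrilateral.
\end{theorem}

So the maximality hypothesis of Pan and Wolf cannot be relaxed by even one leaf. The mechanism is as follows. Near a maximal cusp of moduli space, the period of the Hopf differential around each pinching curve is close to a real multiple of the period of the Teichm\"uller differential. The multiple depends on the curve. A linear relation among periods, which produces a double zero for one differential, can therefore fail badly for the other.

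\subsection{Previous results}
The closest work is \cite{PW} and its sequel \cite{PW2}, which characterizes harmonic stretch lines by laminations in the complement of the stretch locus. Their tangent vectors were used in \cite{BOP} to study the faces of the unit sphere; see also \cite{OP}. The theorems of \cite{PW} enter our proofs only in Corollary \ref{cor:exp} and in matching terminology in Theorem \ref{thm:flow}. We do not reprove their convergence theorem for dual rays, although Theorem \ref{thm:main} upgrades it to $C^1$ convergence.

Theorem \ref{thm:ball} is an infinitesimal counterpart of a theorem of Tholozan \cite{Tho}, and identity \eqref{eq:key} linearizes his comparison of energy differences. An analogous parametrization of $T_Y\T$ by infinitesimal landslides appears in \cite{BMS}. Comparing energy differences on degenerate domains, and proving uniqueness by a flux argument, both follow \cite{PW}. Deformation vector fields with a one-sided Lipschitz bound come from \cite{DGK}. Lemma \ref{lem:rec} takes the place of chain recurrence as it is used in \cite{Th,GK}. The exponential decay estimate is due to Minsky \cite{Mi} and Wolf, and the use of the metric $m$ below goes back to Wan \cite{Wan}. Proposition \ref{prop:cusp} is a variant, with twisting, of Wolf's analysis of noded domains \cite{Wo2}.

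Teichm\"uller rays can also fail to converge in the Thurston compactification \cite{Le}. That phenomenon is different, since uniquely ergodic rays do converge there \cite{Ma}.

\subsection{Organization of the paper}
Section \ref{sec:back} fixes notation and Section \ref{sec:vel} proves Theorem \ref{thm:ball}. Section \ref{sec:comp} constructs limits of degenerating domains, and Section \ref{sec:uniq} shows that such a limit is determined by its velocity. Section \ref{sec:conv} proves Theorems \ref{thm:main} and \ref{thm:flow} and Corollary \ref{cor:exp}. Theorem \ref{thm:teich} is proved in Section \ref{sec:teich}.

\section{Definitions and background}\label{sec:back}

\subsection{The Thurston metric}
The distance $\dth(Y,Z)$ is the logarithm of the least Lipschitz constant of a map $Y\to Z$ compatible with the markings. By \cite{Th} it is the Finsler distance of a continuous asymmetric norm, and $\dth(Y_0,Y_\tau)=\tau\|\dot Y_0\|+o(\tau)$ as $\tau\downarrow0$ along smooth paths.

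We use two other standard facts. The lengths of a suitable finite family of simple closed curves embed $\T$ smoothly in a Euclidean space, and any set on which they are bounded is relatively compact. A geodesic lamination $\Lambda$ has area zero and finitely many minimal sublaminations \cite{CB}. Hence the geodesic flow on the set $T^1\Lambda$ of unit vectors tangent to $\Lambda$ has finitely many minimal sets.

\subsection{Harmonic maps}
We refer to \cite{Wo1,Tr} for this subsection. Represent $Y$ by a hyperbolic metric $g$ on $S$, with area form $dA$ and area $\A=2\pi|\chi(S)|$. The harmonic map $X\to Y$ is a diffeomorphism \cite{Sa,SY} depending smoothly on the data \cite{EL}. We use it to transport the complex structure of $X$ to $(S,g)$, so that the identity is harmonic. If $\Phi=\varphi\,dz^2$ is the Hopf differential, then
\begin{equation}\label{eq:bochner}
g=\Phi+\bar\Phi+\Big(H+\frac{|\varphi|^2}{H}\Big)|dz|^2,\qquad
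\Delta\log H=2\Big(H-\frac{|\varphi|^2}{H}\Big),
\end{equation}
where $H>|\varphi|$ and $\Delta=\partial_x^2+\partial_y^2$. Put
\[
m=H|dz|^2,\qquad J=1-\frac{|\varphi|^2}{H^2},\qquad c=Jm,\qquad w=-\tfrac14\log(1-J).
\]
Thus $0<J\le1$, and $w=\infty$ at the zeros of $\Phi$. The metric $c$ is the conformal metric on $X$ whose area form is $dA$. The metric $m$ has curvature $-J$, and
\begin{equation}\label{eq:compare}
\tfrac14J^2m\le g\le4m,\qquad |\Phi|=\sqrt{1-J}\;m .
\end{equation}
In a natural coordinate, where $\Phi=dz^2$, we have
\begin{equation}\label{eq:natural}
g=4\cosh^2w\,dx^2+4\sinh^2w\,dy^2,\quad c=2\sinh2w\,|dz|^2,\quad \Delta w=2\sinh2w .
\end{equation}
In particular
\begin{equation}\label{eq:proj}
4\,dx^2\le g\le4\,dx^2+c .
\end{equation}
The $g$-orthonormal frame $e_1=\partial_x/(2\cosh w)$, $e_2=\partial_y/(2\sinh w)$ is defined up to sign. Its connection form is
\begin{equation}\label{eq:conn}
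\omega=g(\nabla e_1,e_2)=w_x\,dy-w_y\,dx=*dw,
\end{equation}
where $*$ is the Hodge star of $X$. We write $dx\,dy$ for the area form of the flat metric $|\Phi|$.

The energy $E(X,Y)=\frac12\int\tr_cg\,dA$ is smooth, and it is proper in $X$. By \eqref{eq:proj}, the energy on a subset $U$ is at most $2\int_U|\Phi|+\A$. Composing with a best Lipschitz map gives
\begin{equation}\label{eq:Elip}
E(X,Z)\le e^{2\dth(Y,Z)}E(X,Y).
\end{equation}

\subsection{Variation along a ray}
Keep the complex structure fixed. The point $\gamma_{X,Y}(\tau)$ is represented by the metric $g_\tau$ obtained by solving \eqref{eq:bochner} with $e^{2\tau}\Phi$ in place of $\Phi$. Write the solution as $H_\tau=e^{2\tau-2a}H$. Then $a=a_\tau$ is smooth on $\R\times S$, we have $w_\tau=w-a$, and
\begin{align}
g_\tau&=e^{2\tau}\big(\Phi+\bar\Phi+(e^{-2a}+(1-J)e^{2a})\,m\big),\label{eq:gtau}\\
\Delta_ma&=J-e^{2\tau}\big(e^{-2a}-(1-J)e^{2a}\big).\label{eq:a}
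\end{align}
Put $u_\tau=\partial_\tau a$ and $u=u_0$. Note that $u_\tau$ is the function $u$ of the pair $(X,\gamma_{X,Y}(\tau))$. Differentiating \eqref{eq:a} at $\tau=0$ gives
\begin{equation}\label{eq:u}
\Delta_mu=2(2-J)u-2J .
\end{equation}
In natural coordinates this reads $\Delta u=4u\cosh2w-4\sinh2w$. The maximum principle gives $0<u\le1$, and hence $|a_\tau|\le|\tau|$. Differentiating \eqref{eq:gtau} gives the formula on which the paper rests:
\begin{equation}\label{eq:h}
\tfrac12\,\partial_\tau g_\tau|_{\tau=0}=g-uc .
\end{equation}

\section{The velocity map}\label{sec:vel}

In this section $Y$ is fixed. If $c,c'$ are metrics with the same area form, put $\langle c,c'\rangle=\frac12\tr_{c'}c$. This function is symmetric in $c$ and $c'$. It is at least $1$, with equality exactly where $c=c'$.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $p_X\in T_Y^*\T$ be half the differential of $E(X,\cdot)$. Suppose a path of hyperbolic metrics through $g$ has derivative $2h$ and represents $v$. Since the identity is harmonic, $p_X(v)=\frac12\int\tr_ch\,dA$. Let $X'$ be a second domain, and mark its data with primes. By \eqref{eq:h}, the vector $V=V(X,Y)$ satisfies
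\begin{equation}\label{eq:key}
E(X',Y)-p_{X'}(V)=\int_Su\,\langle c,c'\rangle\,dA .
\end{equation}
Add the same identity with $X$ and $X'$ exchanged, and subtract the two diagonal cases. The result is
\[
(p_X-p_{X'})(V-V')=\int_S(u+u')\big(\langle c,c'\rangle-1\big)\,dA .
\]
So $V=V'$ forces $c=c'$, and $V(\cdot,Y)$ is injective.

Now let $X'=X_s$ be a smooth path through $X$ along which the velocity has derivative zero at $s=0$. The left side above is $O(s^3)$. The right side is $\frac{s^2}2\int u|\dot c|_c^2\,dA+O(s^3)$. Hence $\dot c=0$, so $\dot X=0$. Thus $V(\cdot,Y)$ is a diffeomorphism onto an open set.

We have $g-uc\le(1-\epsilon)g$ for some $\epsilon>0$. Using the identity as a Lipschitz map $(S,g)\to(S,g_\tau)$, we get $\|V\|<1$. On the other hand, \eqref{eq:Elip} gives $p_X(v)\le\|v\|E(X,Y)$. So \eqref{eq:key} with $X'=X$ and the bound $u\le1$ yield
\[
\|V(X,Y)\|\ge1-\frac{\A}{E(X,Y)} .
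\]
Since the energy is proper, $V(\cdot,Y)$ is a proper map to the open unit ball. Its image is open and closed in that ball, so it is the whole ball.
\end{proof}

It follows that $V$ is a diffeomorphism from $\T\times\T$ onto $\{\|v\|<1\}\subset T\T$.

\section{Compactness for degenerating domains}\label{sec:comp}

We take limits on the target surface. A degenerating family of domains then converges to a conformal structure on the complement of a geodesic lamination; compare \cite[\S4]{PW}.

\subsection{Uniform estimates}
Assume $\Phi\ne0$, and let $\dz$ be the $|\Phi|$-distance to the zero set of $\Phi$.

\begin{lemma}\label{lem:est}
The following hold with constants depending only on $S$.
\begin{enumerate}[(a)]
\item $|d\log J|_m\le C$ and $|dJ|_g\le C$.
\item On $\{w\le1\}$ we have $|dw|_{|\Phi|}\le Cw$, $\ w\ge e^{-C\dz}$ and $u\le16\,w^{7/8}$.
\item $w\le Ce^{-\dz}$ on $\{\dz\ge1\}$, and $\int_Se^{-\epsilon\dz}\,dx\,dy\le C\epsilon^{-2}$ for all $\epsilon>0$.
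\item $\|uc\|_{L^4(S,g)}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curvature of $m$ lies in $[-1,0]$. So each point of the universal cover is the centre of a conformal coordinate disc $|z|<1$ on which $|\log H|\le C$. Since $|\varphi|\le H$, Cauchy's estimates and \eqref{eq:bochner} bound all derivatives of $\varphi$ and $\log H$ on $|z|\le\frac12$. This proves the first bound if $J(0)\ge\frac12$.

Otherwise $J\le\frac34$ on a disc of definite size. There $w$ is comparable to $J$, and it is a positive solution of $\Delta w=Pw$ with $P=2|\varphi|w^{-1}\sinh2w$ bounded. Harnack's inequality and the interior gradient estimate give $|dw|\le Cw$ at the centre, which proves the first bound. The second follows from \eqref{eq:compare}.

(b) The first bound follows from (a). Integrating it along a shortest segment to a zero, until $w$ reaches $1$, gives the second. For the third, let $L=\Delta-4\cosh2w$ in natural coordinates. We have
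\[
\Delta w^{7/8}\le\tfrac74w^{-1/8}\sinh2w,\qquad 4w^{7/8}\cosh2w\ge2w^{-1/8}\sinh2w .
\]
Hence $L(16w^{7/8})\le-4\sinh2w=Lu$ on $\{w\le1\}$. Since $u\le1$ where $w=1$, the maximum principle gives the claim.

(c) On a flat unit disc without zeros, $\log\frac{3}{1-|z|^2}$ is a supersolution of the equation for $w$. So $w\le\log3$ on $\{\dz\ge1\}$. As $\Delta w\ge4w$, comparison with a multiple of the Bessel function $I_0(2|z|)$ on the disc of radius $\dz-1$ gives $w\le Ce^{-\dz}$. Every point is joined to a nearest zero by a straight segment, and the total cone angle is bounded. Polar coordinates about the zeros therefore give the integral bound.

(d) The eigenvalues of $c$ relative to $g$ are $\tanh w$ and $\coth w$. So $|uc|_g$ is bounded on $\{w\ge1\}$. On $\{w\le1\}$, part (b) gives $|uc|_g^4\,dA\le Cw^{1/2}dx\,dy$, whose integral is bounded by (c).
\end{proof}

\subsection{Limits}
Fix a smooth choice of hyperbolic metrics representing the points of $\T$ near $Y$. Call $(X_n,Y_n)$ a \emph{degenerating sequence} if $Y_n\to Y$ and $X_n$ leaves every compact set. The chosen metrics $g_n$ converge smoothly to $g$.

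\begin{proposition}\label{prop:limit}
Every degenerating sequence has a subsequence with the following properties.
\begin{enumerate}[(a)]
\item $J_n$ converges uniformly to a Lipschitz function $J$, whose zero set $\Lambda$ is a nonempty geodesic lamination. We put $\Omega=S\setminus\Lambda$ and $w=-\frac14\log(1-J)$.
\item On compact subsets of $\Omega$, the data $c_n,m_n,\Phi_n,u_n$ converge smoothly to limits $c,m,\Phi,u$. The metric $m$ is complete, and $0<u\le1$.
\item The line fields $\pm e_{1,n}$ converge locally uniformly on $\{w<1\}$ to a line field $\pm e_1$ tangent to $\Lambda$. Horizontal trajectories of unit $|\Phi_n|$-speed, whose initial directions tend to a vector of $T^1\Lambda$, converge in $C^1$ on bounded intervals to the corresponding leaf traversed at speed $2$. Their $g_n$-accelerations tend to zero.
\item The $|\Phi_n|$-area of $\{w_n\ge\delta\}$ is at most $\A/(4\delta)$. The $|\Phi_n|$-area of any open set meeting $\Lambda$ tends to infinity.
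\end{enumerate}
\end{proposition}

We say that such a subsequence \emph{converges to} $(\Lambda,c)$. The metrics $g$ and $c$ determine $J$, $m$ and $\Phi$.

\begin{proof}
By Lemma \ref{lem:est}(a), a subsequence of $J_n$ converges uniformly to a Lipschitz function. Consider a point with $J_n\ge\epsilon$ and the chart used in the proof of that lemma. On a disc of definite size, $g_n$ is uniformly positive definite and bounded in every $C^k$. The chart is a local isometry to $(S,g_n)$, so it and its local inverse have uniformly bounded derivatives. Thus $c_n,m_n,\Phi_n$ are bounded in every $C^k$ on compact subsets of $\Omega$, and by \eqref{eq:u} so is $u_n$. We pass to a smoothly convergent subsequence.

The function $-\log J$ is proper on $\Omega$ and Lipschitz for $m$, so $m$ is complete. At a zero of $u\ge0$, equation \eqref{eq:u} would give $\Delta_mu<0$, which is impossible. If $\Lambda$ were empty, then $X_n$ would converge.

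By \eqref{eq:conn} and Lemma \ref{lem:est}(b), on $\{w_n\le1\}$ we have
\begin{equation}\label{eq:omega}
|\omega_n(e_{1,n})|\le Cw_n,\qquad|\omega_n(e_{2,n})|\le C .
\end{equation}
So the line fields are uniformly locally Lipschitz, and a subsequence converges on $\{w<1\}$. Along a horizontal trajectory, $\log w_n$ has bounded derivative while $w_n\le1$. If the initial points tend to $\Lambda$, then $w_n\to0$ uniformly on bounded time intervals. The speed $2\cosh w_n$ tends to $2$, and by \eqref{eq:omega} the acceleration tends to zero. The limit is a complete geodesic in $\Lambda$ tangent to $\pm e_1$. Such geodesics cover $\Lambda$ and cannot cross, so $\Lambda$ is a geodesic lamination.

Finally, $dA_n=2\sinh2w_n\,dx_n\,dy_n$, which gives the first claim of (d). Near a leaf, $w$ is at most a constant times the distance to that leaf. Hence $1/\sinh2w$ is not integrable near any point of $\Lambda$, and Fatou's lemma gives the second claim.
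\end{proof}

\section{The velocity determines the limit}\label{sec:uniq}

We show here that two degenerating sequences with the same limiting velocity have the same limit $(\Lambda,c)$. The plan is to prove \eqref{eq:key} for the limits. Its proof amounts to an integration by parts, so we must show that no flux escapes through $\Lambda$. In the next two lemmas, a degenerating sequence converges to $(\Lambda,c)$.

\subsection{Recurrence}

\begin{lemma}\label{lem:rec}
Let $F:TS\to\R$ be continuous, and nondecreasing along the geodesic flow $\phi_t$ on $T^1\Lambda$. Then $F$ takes finitely many values on $T^1\Lambda$.
\end{lemma}

\begin{proof}
Forward orbits in a minimal set are dense in it, so $F$ is constant on each minimal set. Let $\Sigma$ be the finite set of these constants. Along any orbit, $F$ tends to its value on the $\omega$-limit set, and this value belongs to $\Sigma$.

Suppose that $s=F(y_0)\notin\Sigma$ for some $y_0\in T^1\Lambda$. Choose $\eta>0$ so that $[s-\eta,s+\eta]$ misses $\Sigma$. By compactness and monotonicity there is $T>0$ such that, on $T^1\Lambda$,
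\[
F(y)\ge s-\eta\quad\Longrightarrow\quad F(\phi_{2T}y)>s+\eta .
\]
Let $\widehat S_n=\{\pm e_{1,n}(x):\Phi_n(x)\ne0\}\subset TS$. This double cover has finite flat area. The horizontal flow $\phi^n_t$ of unit flat speed is defined almost everywhere on it and preserves area. By Proposition \ref{prop:limit}(c) and compactness, there is $\delta>0$ such that, for all large $n$ and all $y\in\widehat S_n$,
\[
w_n(y)\le\delta\ \text{ and }\ F(y)\ge s-\eta\quad\Longrightarrow\quad F(\phi^n_Ty)>s+\eta .
\]
Comparing areas in $\widehat S_n$, we obtain
\[
\operatorname{area}\{|F-s|\le\eta\}\le\operatorname{area}\{w_n>\delta\}\le\frac{\A}{2\delta}.
\]
But for large $n$ the set on the left contains a sheet over a fixed neighbourhood of the foot point of $y_0$. This contradicts Proposition \ref{prop:limit}(d).
\end{proof}

\subsection{Vanishing of the flux}
Fix a smooth nondecreasing function $\chi$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty]$. The functions $\chi_\delta=\chi(w/\delta)$ have compact support in $\Omega$, and they increase to $1$ there as $\delta\downarrow0$.

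\begin{lemma}\label{lem:flux}
Let $\xi$ be a continuous vector field on $S$ which is smooth on $\Omega$. Suppose that $g(\xi,\cdot)$ takes finitely many values on $T^1\Lambda$, and that $g(\nabla_{e_1}\xi,e_1)\ge-w$ on $\{0<w<1\}$. Then
\[
\lim_{\delta\to0}\int_\Omega\chi_\delta\,\tr_c(\Lie_\xi g)\,dA=0 .
\]
\end{lemma}

\begin{proof}
The form $\theta=g(\xi,\partial_x)\,dy-g(\xi,\partial_y)\,dx$ does not depend on the conformal coordinate. Harmonicity says that $\nabla_{\partial_x}\partial_x+\nabla_{\partial_y}\partial_y=0$, so $d\theta=\frac12\tr_c(\Lie_\xi g)\,dA$. We must therefore show that $\int d\chi_\delta\wedge\theta\to0$.

By hypothesis there is an odd, locally constant function $\kappa$ on a symmetric neighbourhood of $T^1\Lambda$ in $TS$ which equals $g(\xi,\cdot)$ on $T^1\Lambda$. Choose $\delta_0<\frac13$ so that $\pm e_1$ lies in this neighbourhood over $\{w\le3\delta_0\}$. There put $\zeta=g(\xi,e_1)-\kappa(e_1)$. Then $\zeta\to0$ uniformly as $w\to0$. In natural coordinates,
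\[
\theta=2\kappa(e_1)\,dy+2\zeta\,dy+\theta',\qquad|\theta'|_{|\Phi|}\le Cw .
\]
Each term is unchanged by $z\mapsto-z$. We treat the three terms separately, with $2\delta<\delta_0$.

By Lemma \ref{lem:est}(b), $|d\chi_\delta|_{|\Phi|}\le C$. Since $4w\,dx\,dy\le dA$, the contribution of $\theta'$ is at most a constant times the $g$-area of $\{0<w\le2\delta\}$. This tends to zero.

For the first term we return to the closed surfaces. For large $n$, the form $\kappa(e_{1,n})\,dy_n$ is smooth and closed on $\{w<3\delta_0\}$. The function $1-\chi(w_n/\delta)$ has compact support in this set. By Stokes' theorem,
\[
\int d\big(\chi(w_n/\delta)\big)\wedge\kappa(e_{1,n})\,dy_n=0 .
\]
The integrands are supported in a fixed compact subset of $\Omega$. Letting $n\to\infty$ shows that the first term contributes zero.

For the second term, put $\zeta_0=(1-\chi_{\delta_0})\zeta$, extended by zero. Then
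\[
-\int d\chi_\delta\wedge\zeta\,dy=\int\chi_\delta\,\partial_x\zeta_0\,dx\,dy .
\]
By the hypothesis and \eqref{eq:omega},
\[
\partial_x\zeta=2\cosh w\,\big(g(\nabla_{e_1}\xi,e_1)+\omega(e_1)g(\xi,e_2)\big)\ge-Cw .
\]
So the negative part of $\partial_x\zeta_0$ is integrable. As $\delta\to0$, the integrals above tend to $\int_\Omega\partial_x\zeta_0\,dx\,dy\in(-\infty,\infty]$.

For $\eta>0$, the Lipschitz form $\operatorname{sgn}(\zeta_0)(|\zeta_0|-\eta)_+\,dy$ has compact support in $\Omega$. Stokes' theorem gives
\[
\int_{\{|\zeta_0|>\eta\}}\partial_x\zeta_0\,dx\,dy=0 .
\]
Let $\eta\to0$. Since $\partial_x\zeta_0=0$ almost everywhere on $\{\zeta_0=0\}$, the integral over $\Omega$ vanishes.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Suppose that two degenerating sequences converge to $(\Lambda,c)$ and $(\Lambda',c')$, and that their velocities tend to the same vector $v\in T_Y\T$. Then $\Lambda=\Lambda'$ and $c=c'$.
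\end{proposition}

\begin{proof}
\textbf{Step 1: a limiting vector field.}
Let $2k_n$ be the derivative of our chosen family of metrics in the direction $V(X_n,Y_n)$. Then $k_n$ converges smoothly to a tensor $k$ depending only on $v$. By \eqref{eq:h} there are vector fields $\xi_n$ with
\begin{equation}\label{eq:xi}
\tfrac12\Lie_{\xi_n}g_n=g_n-k_n-u_nc_n .
\end{equation}
The trace-free part of $\xi\mapsto\Lie_\xi g_n$ is the Cauchy--Riemann operator of $g_n$ on vector fields. It is elliptic and has no kernel. So $\|\xi\|_{W^{1,4}}\le C\|\Lie_\xi g_n\|_{L^4}$, uniformly in $n$. By Lemma \ref{lem:est}(d) and the Sobolev embedding, a subsequence of $\xi_n$ converges uniformly to a continuous field $\xi$. On $\Omega$ it satisfies $\frac12\Lie_\xi g=g-k-uc$, and so it is smooth there. The second sequence gives a field $\xi'$ in the same way, with the same $k$.

\textbf{Step 2: the laminations agree.}
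For a nonconstant geodesic segment $\sigma:[0,l]\to(S,g)$ put
\[
D(\sigma)=\int_0^l(g-k)(\dot\sigma,\dot\sigma)\,dt-\big[g(\xi,\dot\sigma)\big]_0^l ,
\]
and define $D'$ using $\xi'$. Suppose that $\sigma_n\to\sigma$ in $C^1$, with $g_n$-accelerations tending to zero. Integrating \eqref{eq:xi} by parts along $\sigma_n$ gives
\[
D(\sigma)=\lim_{n\to\infty}\int_0^lu_nc_n(\dot\sigma_n,\dot\sigma_n)\,dt .
\]
Taking $\sigma_n=\sigma$ shows that $D(\sigma)\ge0$, with strict inequality if $\sigma$ meets $\Omega$. If $\sigma$ lies in a leaf of $\Lambda$, take instead the horizontal trajectories of Proposition \ref{prop:limit}(c). Along these $c_n(e_{1,n},e_{1,n})=\tanh w_n\to0$, so $D(\sigma)=0$. The corresponding statements hold for $D'$.

Therefore, on a segment of a leaf of $\Lambda$,
\[
\big[g(\xi-\xi',\dot\sigma)\big]_0^l=D'(\sigma)\ge0 .
\]
By Lemma \ref{lem:rec}, the function $g(\xi-\xi',\cdot)$ takes finitely many values on $T^1\Lambda$. It is thus constant on orbits. Hence $D'(\sigma)=0$, and $\sigma\subset\Lambda'$. So $\Lambda\subset\Lambda'$, and by symmetry $\Lambda=\Lambda'$.

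\textbf{Step 3: the conformal structures agree.}
On $\Omega$ we have $\frac12\Lie_{\xi-\xi'}g=u'c'-uc$. The value of this tensor on $(e_1,e_1)$ is at least $-\tanh w\ge-w$. So Lemma \ref{lem:flux} applies to $\xi-\xi'$. By monotone convergence,
\[
\int_\Omega u'\langle c,c'\rangle\,dA=\int_\Omega u\,dA .
\]
Exchange the two sequences and add. This gives
\[
\int_\Omega(u+u')\big(\langle c,c'\rangle-1\big)\,dA=0 .
\]
As $u+u'>0$, we conclude that $c=c'$.
\end{proof}

\section{Convergence of harmonic map rays}\label{sec:conv}

We now recover the whole limiting path from $(\Lambda,c)$. To pass across $\Lambda$, we encode hyperbolic structures as flat connections and prove that these converge in $L^1$.

\subsection{From domains to rays}

\begin{proposition}\label{prop:rays}
If a degenerating sequence converges to $(\Lambda,c)$, then $\gamma_n=\gamma_{X_n,Y_n}$ converges in $C^1$ on compact subsets of $\R$. The limit depends only on $(g,\Lambda,c)$.
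\end{proposition}

\begin{proof}
It suffices to show that, whenever $\tau_n\to\tau$, the vectors $\dot\gamma_n(\tau_n)$ converge in $T\T$ to a limit determined by $(g,\Lambda,c,\tau)$.

\textbf{Step 1: convergence on $\Omega$.}
The functions $a_{n,\tau_n}$ and $u_{n,\tau_n}$ are uniformly bounded. By elliptic regularity they subconverge smoothly on $\Omega$, to bounded solutions of \eqref{eq:a} and of its $\tau$-derivative. For either equation, the difference $f$ of two bounded solutions satisfies $\Delta_mf=Pf$ with $\inf P>0$. The metric $m$ is complete and has bounded curvature, so the Omori--Yau maximum principle \cite{CY} gives $f=0$. Hence both sequences converge, and their limits are determined by $(g,\Lambda,c,\tau)$.

\textbf{Step 2: flat connections.}
We omit the index $n$ for a moment. By \eqref{eq:natural} and $w_\tau=w-a$, we have $g_\tau=g(b\,\cdot,b\,\cdot)$, where
\[
b=e^\tau\big(\cosh a\cdot\mathrm{Id}-\sinh a\cdot g^{-1}c\big).
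\]
The frame $b^{-1}e_1,b^{-1}e_2$ is orthonormal for $g_\tau$, with connection form $*dw-*da$. The hyperboloid model gives a flat connection on $TS\oplus\R$ associated with $g_\tau$. Conjugating it by $b$ gives
\[
\mathcal D^\tau_Z(y,t)=\big(\nabla_Zy-(*da)(Z)\,\mathsf jy+t\,bZ,\ \ Zt+g(bZ,y)\big),
\]
where $\mathsf j$ is the $g$-rotation through a right angle. This formula extends across the zeros of $\Phi$ by continuity. The holonomy along an essential closed curve $\alpha$ has trace $1+2\cosh\ell_{\gamma(\tau)}(\alpha)$.

Let $\tau$ range over a bounded interval. Apply Lemma \ref{lem:est}(b) and (c) to $\Phi$ and to $e^{2\tau}\Phi$, and apply the interior gradient estimate to the equation for $u_\tau$. Where $\dz$ is large, we obtain
\[
w+|a|+u_\tau+|da|_{|\Phi|}+|du_\tau|_{|\Phi|}\le Ce^{-\epsilon\dz},
\]
with $C$ and $\epsilon>0$ independent of $n$. In that region $dA\le Cw\,dx\,dy$ and $|g^{-1}c|\le C/w$, and $|\beta|_g\le C|\beta|_{|\Phi|}/w$ for every $1$-form $\beta$. So for large $R$,
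\begin{equation}\label{eq:tail}
\int_{\{\dz\ge R\}}\big(|b|+|\partial_\tau b|+|{*da}|_g+|{*du_\tau}|_g\big)\,dA\le Ce^{-\epsilon R/2}.
\end{equation}
By Lemma \ref{lem:est}(b), the sets $\{\dz_n\le R\}$ lie in a fixed compact subset of $\Omega$ for large $n$. Step 1 and \eqref{eq:tail} now show that the coefficients of $\mathcal D_n^{\tau}$ and of $\partial_\tau\mathcal D_n^\tau$, evaluated at $\tau_n$, converge in $L^1(S)$. As $\Lambda$ has area zero, the limits are determined by $(g,\Lambda,c,\tau)$.

\textbf{Step 3: holonomy.}
Let $\alpha$ be an essential simple closed curve, and foliate an annulus around it by circles. By Fubini's theorem, every subsequence has a further subsequence along which the coefficients converge in $L^1$ on almost every circle. Solutions of a linear ordinary differential equation depend continuously on its coefficients in $L^1$. We apply this to parallel transport and to its $\tau$-derivative. The trace of the holonomy and its $\tau$-derivative converge to the values computed from the limiting coefficients on almost every circle. These values do not depend on the subsequence.

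Thus the lengths of all simple closed curves on $\gamma_n(\tau_n)$ converge. So $\gamma_n(\tau_n)$ converges in $\T$, and the limiting lengths are positive. The derivatives of the lengths then converge too, and hence so does $\dot\gamma_n(\tau_n)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), with limit $v$. If $\|v\|<1$, then $X_n$ converges by Theorem \ref{thm:ball} to the unique $X$ with $V(X,Y)=v$, and the rays converge smoothly. If $\|v\|=1$, the sequence is degenerating. By Propositions \ref{prop:limit} and \ref{prop:unique}, each subsequence has a further subsequence converging to a pair $(\Lambda,c)$ that depends only on $v$. Proposition \ref{prop:rays} gives (ii), with a limit $\gamma_v$ that depends only on $v$. Note that $\dot\gamma_v(0)=v$.

Clearly (ii) implies (iii). Assume (iii). The velocities lie in a compact subset of $T\T$. If $v$ and $v'$ are subsequential limits, then $\gamma_v=\gamma_{v'}$ on $[0,\epsilon]$, so $v=v'$. This proves (i).
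\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Since $\dot\gamma_{X,Y}(\tau)=V(X,\gamma_{X,Y}(\tau))$, the stated map is an equivariant flow on $\{\|v\|<1\}$. By Theorem \ref{thm:main}, $\gamma_{v_n}\to\gamma_v$ locally in $C^1$ whenever $v_n\to v$ and $\|v_n\|<1$. A diagonal argument gives the same for $\|v_n\|\le1$. So the extension is continuous, and it is therefore an equivariant flow. It preserves the interior, and hence also $T^1\T$.

Let $\|v\|=1$, and write $v=\lim V(X_n,Y)$. By \eqref{eq:key},
\[
\frac{d}{d\tau}\big(e^{-2\tau}E(X_n,\gamma_n(\tau))\big)\ge-2\A e^{-2\tau}.
\]
Thus $E(X_n,\gamma_n(\tau))\ge e^{2\tau}(E(X_n,Y)-\A)$ for $\tau\ge0$. Since $E(X_n,Y)\to\infty$, inequality \eqref{eq:Elip} gives $\dth(Y,\gamma_v(\tau))\ge\tau$. Equality holds because $\gamma_v$ has unit speed. So $\gamma_v$ is a Thurston geodesic.

In \cite[Definition 12.1]{PW}, a harmonic stretch line is a limit of harmonic map rays which is also a piecewise harmonic stretch line. The second condition is automatic for limits of degenerating rays through a fixed point \cite[Proposition 8.1]{PW}. So each $\gamma_v$ with $\|v\|=1$ is a harmonic stretch line. Conversely, by Theorem \ref{thm:main}, any harmonic stretch line is $\gamma_v$, where $v$ is its initial vector.
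\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
By Theorem \ref{thm:flow}, $\exp_Y$ is continuous and satisfies the distance formula. In particular it is proper. For $Z\ne Y$ there is exactly one harmonic stretch line running from $Y$ through $Z$ \cite[Theorem 1.6]{PW}. So $\exp_Y$ is bijective, and hence a homeomorphism.

Every harmonic stretch ray converges to a point of $\PML$ \cite[\S7.6]{PW}. Each $(Y,[\eta])\in\T\times\PML$ is the pair of endpoints of exactly one such ray \cite[Theorem 1.10]{PW}, which depends continuously on the pair \cite[\S13.3]{PW}. So the second map is bijective. If $\gamma_{v_n}\to\gamma_v$ locally uniformly on $[0,\infty)$, then every subsequential limit of $v_n$ equals $v$, by Theorem \ref{thm:flow}. Thus the inverse map is continuous. It is also proper, so it is a homeomorphism.
\end{proof}

\section{Divergence along Teichm\"uller rays}\label{sec:teich}

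We prove Theorem \ref{thm:teich} by finding a quantity that must converge when the rays do, and showing that it oscillates. Fix $X_0$ and $Y$.

\subsection{Separation of zeros}
List the zeros of a quadratic differential $\Phi$ with multiplicity. Let $\sep\Phi$ be the least $|\Phi|$-distance between two entries of the list. It vanishes if there is a multiple zero, and we set $\sep0=0$. The function $X\mapsto\sep\Hopf(X,Y)$ is continuous.

\begin{lemma}\label{lem:sep}
If $X_n$ leaves every compact set and $V(X_n,Y)$ converges, then $\sep\Hopf(X_n,Y)$ converges in $[0,\infty]$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:unique}, all subsequential limits $(\Lambda,c)$ agree. Consider a convergent subsequence. The zeros of $\Phi_n$ lie in $\{J_n=1\}$, hence in a fixed compact subset of $\Omega$. The limit $\Phi$ does not vanish identically on any component, so these zeros converge with multiplicity to the zeros of $\Phi$. The flat metric $|\Phi|=\sqrt{1-J}\,m$ is complete. Therefore the distances between zeros converge to the corresponding distances in $(\Omega,|\Phi|)$, where different components are at infinite distance.
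\end{proof}

For $\rho\in\C^3$ let
\[
Q(\rho_1,\rho_2,\rho_3)=-\frac{\rho_3^2z^2+(\rho_2^2-\rho_1^2-\rho_3^2)z+\rho_1^2}{4\pi^2z^2(z-1)^2}\,dz^2 .
\]
This is the unique holomorphic quadratic differential on $\C\setminus\{0,1\}$ with at most double poles at $0,1,\infty$ and leading coefficients $-\rho_j^2/4\pi^2$ there. When $\rho_j\neq0$, the period of $\sqrt Q$ around the puncture is $\pm\rho_j$. On $(\C^*)^3$ the function $\sep Q(\rho)$ is continuous, and $\sep Q(t\rho)=|t|\sep Q(\rho)$. The discriminant of the numerator shows that
\begin{equation}\label{eq:disc}
\sep Q(\rho)=0\iff\rho_1\pm\rho_2\pm\rho_3=0\ \text{ for some choice of signs}.
\end{equation}
For positive $\rho_j$, the flat surface consists of three half-infinite horizontal cylinders glued along a theta graph, a figure eight or a dumbbell. Reading off the edge lengths gives
\begin{equation}\label{eq:edge}
\sep Q(\rho)\le\tfrac12|\rho_1-\rho_2-\rho_3|\qquad(\rho_j>0).
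\end{equation}

\subsection{Hopf differentials near a maximal cusp}
Let $\lambda=\sum\eta_i\alpha_i$ be a pants decomposition with positive weights. The differential $q_\lambda$ on $X_0$ has horizontal cylinders of heights $\eta_i$. Let $s_i$ be their circumferences, and put
\[
\ell_i=\ell_Y(\alpha_i),\qquad r_i=\frac{\ell_i}{2s_i}.
\]
We write $I$ for geometric intersection number.

\begin{proposition}\label{prop:cusp}
Suppose that $\lambda_n\to\lambda$, $t_n\to\infty$ and $t_nI(\lambda_n,\alpha_i)\to\beta_i<\infty$ for every $i$. Put $X_n=X_{\lambda_n,t_n}$. Then, along a subsequence and for some choice of signs,
\[
\sep\Hopf(X_n,Y)\longrightarrow\min_{(i,j,k)}\sep Q(\rho_i,\rho_j,\rho_k),\qquad\rho_i=r_i\big(s_i\pm\sqrt{-1}\,\beta_i\big).
\]
The minimum is over the boundary triples of the pairs of pants.
\end{proposition}

\begin{proof}
In this proof we identify $X_n$ with $X_0$ by the Teichm\"uller map, and $X_0$ with $Y$ by a fixed diffeomorphism compatible with the markings. The harmonic map is then a map $f_n$ homotopic to the identity. Let $\Phi_n$ be its Hopf differential, and let $q_n$ be the differential on $X_n$ obtained by stretching $q_{\lambda_n}$.

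\textbf{Step 1: the limit of the domains.}
By \cite{HM}, $q_{\lambda_n}\to q_\lambda$. So for large $n$ the differential $q_{\lambda_n}$ has a maximal flat cylinder $C_{i,n}$ with core $\alpha_i$. Its area is bounded above and below, and its period is $s_i+o(1)\pm\sqrt{-1}\,I(\lambda_n,\alpha_i)$. For $q_n$ the area of this cylinder tends to infinity. Along a subsequence, its period tends to $p_i=s_i\pm\sqrt{-1}\beta_i$.

Cut $X_n$ along the middle circles of the cylinders, and extend each half-cylinder to infinity. Each piece becomes a thrice-punctured sphere with a differential of the form $Q$. This embeds the cut surfaces conformally in one disjoint union $X_\infty$ of thrice-punctured spheres. There $q_n$ converges to the differential $q_\infty$ with components $Q(p_i,p_j,p_k)$, and the cut surfaces eventually contain every compact set.

Let $C^R_{i,n}$ be the part of $C_{i,n}$ at $|q_n|$-distance at least $R$ from its boundary. For fixed $R$, the complement of $\bigcup_iC^R_{i,n}$ stays in a compact subset of $X_\infty$.

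\textbf{Step 2: a normalized limit.}
Let $K$ be such a compact set for $R=1$. Using a fixed conformal metric on $X_\infty$, put $M_n^2=1+\sup_K|\Phi_n|$. We may assume that $M_n\to M\in[1,\infty]$. By the maximum principle, $M_n^{-2}\Phi_n/q_n$ is uniformly bounded on $C^1_{i,n}$. Let $\nu_{i,n}^2$ be its mean on a core circle. Laurent expansion gives
\begin{equation}\label{eq:laurent}
\big|M_n^{-2}\Phi_n/q_n-\nu_{i,n}^2\big|\le Ce^{-R/C}\quad\text{on }C^R_{i,n}\qquad(R\ge1).
\end{equation}
Along a subsequence $\nu_{i,n}\to\nu_i$, and $M_n^{-2}\Phi_n$ converges locally uniformly on $X_\infty$. By \eqref{eq:laurent} the limit has components $Q(\nu_ip_i,\nu_jp_j,\nu_kp_k)$. If $M=\infty$ the limit is nonzero, so some $\nu_i$ is nonzero.

\textbf{Step 3: a displacement bound.}
Let $d_Y$ be the hyperbolic distance on the universal cover, and let $\tilde f_n$ be the equivariant lift of $f_n$. We claim that for every compact $K'\subset X_\infty$ there is $C$ such that
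\begin{equation}\label{eq:disp}
d_Y(x,\tilde f_nx)\le CM_n\quad\text{for all $x$ lying over $K'$}.
\end{equation}
On compact subsets of $X_\infty$ the energy of $f_n$ is $O(M_n^2)$. The interior gradient estimate for harmonic maps to nonpositively curved targets makes $f_n$ locally $O(M_n)$-Lipschitz. Each point of $K'$ lies on two loops of bounded length, within a fixed compact set, that generate the fundamental group of its pair of pants. These give non-commuting deck transformations $A,B$ which move $\tilde f_nx$ by $O(M_n)$.

They move $x$ itself a bounded $d_Y$-distance. Indeed $|q_{\lambda_n}|\le|q_n|$ as metrics, and the lifts of the metrics $|q_{\lambda_n}|$ are uniformly quasi-isometric to $d_Y$. After translating $x$ into a compact fundamental domain, only finitely many pairs $(A,B)$ occur. The axes of $A$ and $B$ have no common endpoint, so
\[
\max\{d_Y(y,Ay),d_Y(y,By)\}\ge2d_Y(x,y)-C\quad\text{for all }y .
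\]
Taking $y=\tilde f_nx$ proves \eqref{eq:disp}.

\textbf{Step 4: each $\nu_i$ is real.}
Suppose that $\operatorname{Im}\nu_i\ne0$. Fix a large $R$, and take a $q_n$-vertical segment crossing $C^R_{i,n}$. Its $|q_n|$-length $L_n$ tends to infinity, while its $|q_{\lambda_n}|$-length is bounded. By \eqref{eq:disp}, the endpoints of a lift are sent by $\tilde f_n$ to points at distance $O(M_n)$.

On the other hand, \eqref{eq:laurent} shows that the segment is transverse to the vertical foliation of $\Phi_n$, with measure at least $\frac12M_nL_n|\operatorname{Im}\nu_i|$. A transverse arc minimizes transverse measure in its homotopy class relative to its endpoints \cite{FLP}. By \eqref{eq:proj}, the two image points are at distance at least $M_nL_n|\operatorname{Im}\nu_i|$. This is a contradiction, so we may take every $\nu_i\ge0$.

\textbf{Step 5: the value of $\nu_i$.}
On core circles in the middle third of $C_{i,n}$, the integral of $|\operatorname{Re}\sqrt{\Phi_n}|$ is uniformly $M_n(\nu_is_i+o(1))$. If $\nu_i>0$, these circles are transverse to the vertical foliation of $\Phi_n$. They then minimize its measure in their free homotopy class, and \eqref{eq:proj} gives
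\[
\ell_i\ge2M_n(\nu_is_i+o(1)).
\]
By Step 2 this excludes $M=\infty$. Hence $\ell_i\ge2M\nu_is_i$ for every $i$.

The conformal metric $c_n$ on $X_n$ has area $\A$, and the modulus of the middle third tends to infinity. By the Cauchy--Schwarz inequality, one of these circles has $c_n$-length $o(1)$. The upper bound in \eqref{eq:proj} then gives $\ell_i\le2M\nu_is_i$. So $M\nu_i=r_i$.

Thus $\Phi_n$ converges on $X_\infty$ to the differential with components $Q(\rho_i,\rho_j,\rho_k)$. Its flat metric is complete. It has two zeros on each component, and these account for all $2|\chi(S)|$ zeros of $\Phi_n$. The convergence of $\sep\Phi_n$ follows.
\end{proof}

\subsection{Pants decompositions in the stratum}
Let $\mathcal P\subset\mathcal Q$ consist of the differentials whose horizontal foliation is a weighted pants decomposition. For $q\in\mathcal P$, the component of the critical graph through the double zero is a figure eight, which is a spine for one pair of pants.

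\begin{lemma}\label{lem:dense}
The set $\mathcal P$ is dense in $\mathcal Q$.
\end{lemma}

\begin{proof}
Let $\mathcal P_0$ consist of those $q\in\mathcal P$ whose $GL_2^+(\R)$-orbit contains a surface on which all saddle connections have rational holonomy.

This set is nonempty. Take a pants decomposition in which $\alpha_1$ bounds a one-holed torus containing $\alpha_2$. Choose positive integers $\mu_i$ with $\mu_1=2\mu_2$, and with $\mu_i\pm\mu_j\pm\mu_k\ne0$ for each pair of pants outside that torus. Truncate the surfaces $Q(\mu_i,\mu_j,\mu_k)$ at height one, and glue them with rational twists. By \eqref{eq:disc} the result lies in $\mathcal P_0$.

Let $\mathcal K$ be the closure of $\mathcal P_0$ in $\mathcal Q$. A surface with rational holonomies is tiled by squares, so it is stabilized by a subgroup of finite index in $SL_2(\mathbb Z)$. Hence, for $q\in\mathcal P_0$, the images of the horizontal direction under affine automorphisms are dense. So $\mathcal K$ is invariant under rotations, and in particular under $q\mapsto-q$.

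Take a period chart $B\times B'$, with factors the real and imaginary parts of the periods, on which one triangulation by saddle connections persists. In this chart the horizontal foliation depends only on the second factor. If $(x,y)\in\mathcal P_0$, then $y$ is a real multiple of a rational class. So $(x',y)\in\mathcal P_0$ for every rational $x'\in B$. Therefore $\mathcal K\cap(B\times B')$ is a union of slices $B\times\{y\}$. Applying $q\mapsto-q$ shows that it is also a union of slices $\{x\}\times B'$. So it is empty or the whole chart.

Thus $\mathcal K$ is open, closed and invariant under the mapping class group. The quotient of $\mathcal Q$ by that group is connected \cite{La}, so $\mathcal K=\mathcal Q$.
\end{proof}

\begin{lemma}\label{lem:eight}
Let $\mathcal U\subset\mathcal Q$ be relatively compact. There is a constant $D_0$ such that, for every $q\in\mathcal P\cap\mathcal U$, the boundary curves of the pair of pants containing the double zero can be numbered so that $|\ell_1-\ell_2-\ell_3|\le D_0$.
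\end{lemma}

\begin{proof}
Base the fundamental group at the double zero, with lift $o$. The boundary curves are represented by the two loops $A,B$ of the figure eight and by $AB$. All three are flat geodesics. So their flat axes pass through $o$, and the flat geodesic from $o$ to $ABo$ passes through $Ao$.

The flat metrics from $\mathcal U$ are uniformly and equivariantly quasi-isometric to $d_Y$. By the Morse lemma, $\ell_Y(W)=d_Y(o,Wo)+O(1)$ for $W=A,B,AB$, and
\[
d_Y(o,ABo)=d_Y(o,Ao)+d_Y(o,Bo)+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:open}
For a fixed pants decomposition, the map $(\eta_i)\mapsto(s_i)$ from heights to circumferences on $X_0$ is open.
\end{lemma}

\begin{proof}
The map is continuous, so by invariance of domain it suffices to prove that it is injective. This is the classical length--area argument. Suppose that $q$ and $q'$ have the same circumferences. Each core circle of the $i$th cylinder of $q$ has $|q'|$-length at least $s_i$. Integrating gives $\int|q|^{1/2}|q'|^{1/2}\ge\int|q|$. Together with the symmetric inequality, this gives $\int(|q|^{1/2}-|q'|^{1/2})^2\le0$. So the flat metrics agree, and therefore so do the heights.
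\end{proof}

\subsection{Proof of Theorem \ref{thm:teich}}
For $q\in\mathcal Q$ and $t\ge1$ put
\[
G(q,t)=\sep\Hopf(X_{\Hor(q),t},Y).
\]
This is a continuous function. Fix a relatively compact open set $\mathcal U\subset\mathcal Q$, and let $D_0$ be as in Lemma \ref{lem:eight}. For each positive integer $N$, define the open sets
\begin{align*}
\mathcal A_N&=\{q\in\mathcal U:G(q,t)<D_0+1\text{ for some }t>N\},\\
\mathcal B_N&=\{q\in\mathcal U:G(q,t)>N\text{ for some }t>N\}.
\end{align*}

\textbf{Step 1: $\mathcal A_N$ is dense in $\mathcal U$.}
Let $q\in\mathcal P\cap\mathcal U$. Apply Proposition \ref{prop:cusp} with $\lambda_n=\Hor(q)$ and $t_n=n$. Then $\beta_i=0$ and $\rho_i=\ell_i/2$. By \eqref{eq:edge} and Lemma \ref{lem:eight}, the limit is at most $D_0/4$. So $\mathcal A_N$ contains $\mathcal P\cap\mathcal U$, which is dense by Lemma \ref{lem:dense}.

\textbf{Step 2: $\mathcal B_N$ is dense in $\mathcal U$.}
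Let $q\in\mathcal P\cap\mathcal U$ have horizontal cylinders of heights $\eta_i$ and circumferences $\mu_i$. Changing the heights keeps $q$ in $\mathcal P$ and does not change $\mu_i$ or $\ell_i$. By Lemma \ref{lem:open}, an arbitrarily small change achieves
\begin{equation}\label{eq:generic}
r_i\mu_i\pm r_j\mu_j\pm r_k\mu_k\ne0
\end{equation}
for all pairs of pants and all signs. Indeed, some index occurs only once in each triple, so each left side is a nonzero rational function of the circumferences $s_i$. It now suffices to show that such a $q$ lies in the closure of $\mathcal B_N$.

Let $q^{(n)}=e^{2\sqrt{-1}/n}q$ and $\lambda_n=\Hor(q^{(n)})$, so that $I(\lambda_n,\alpha_i)=\mu_i\sin(1/n)$. Fix $R>0$ and take $t_n=Rn$. By Proposition \ref{prop:cusp}, a subsequence of $G(q^{(n)},t_n)$ tends to
\[
R\cdot\min_{(i,j,k)}\sep Q(\rho_i',\rho_j',\rho_k'),\qquad\rho_i'=\frac{\ell_i}{2R}\pm\sqrt{-1}\,r_i\mu_i .
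\]
By \eqref{eq:disc} and \eqref{eq:generic}, the minimum has a positive limit as $R\to\infty$, for every choice of signs. For large $R$ the displayed quantity therefore exceeds $N$. So infinitely many $q^{(n)}$ lie in $\mathcal B_N$, and $q^{(n)}\to q$.

\textbf{Step 3: conclusion.}
On the dense $G_\delta$ subset $\bigcap_N(\mathcal A_N\cap\mathcal B_N)$ of $\mathcal U$ we have
\[
\liminf_{t\to\infty}G(q,t)<\infty=\limsup_{t\to\infty}G(q,t).
\]
Countably many sets $\mathcal U$ cover $\mathcal Q$, so this holds on a residual subset of $\mathcal Q$. For such $q$ and $\lambda=\Hor(q)$, Lemma \ref{lem:sep} shows that $V(X_{\lambda,t},Y)$ has no limit. Its accumulation set is a connected subset of the unit sphere with more than one point, so it is uncountable. Theorem \ref{thm:main} now gives the first assertion.

For the second, note that the differentials without horizontal saddle connections are residual in $\mathcal Q$. Their horizontal laminations are minimal, with the stated complementary regions. Next consider the condition that $I(\lambda,\lambda')=0$ implies $[\lambda']=[\lambda]$. It defines a $G_\delta$ set, because for each $\epsilon>0$ the existence of such a $[\lambda']$ at distance at least $\epsilon$ from $[\lambda]$ is a closed condition. By \cite{KMS} it holds for almost every rotation of any $q$. So unique ergodicity is also residual in $\mathcal Q$.

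Finally, the continuous map $q\mapsto[\Hor(q)]$ has dense image, since the mapping class group acts minimally on $\PML$ \cite{FLP}. Its fibres are closed, and rotating $q$ shows that they are nowhere dense. Hence it sends a residual set to an uncountable dense set. \qed

\section{Concluding remarks}

Theorem \ref{thm:main} is a criterion in terms of velocities. We do not have a description, in terms of $\lambda$ alone, of all the Teichm\"uller rays along which the velocities converge. We have also proved only continuity of the flow on $T^1\T$, and we have treated only closed surfaces.

\end{document}
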